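\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm, bottom=20mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\transp}{\,{}^t\!}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norme}[1]{\left\Vert #1 \right\Vert}
\newcommand{\muexp}[4]{\mathring\mu_{#1}(#2\vert #3)_{#4}}
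\newcommand{\muexpA}[4]{\mu_{#1}(#2\vert #3)_{#4}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The spectrum of approximation exponents at every angle]{The spectrum of approximation exponents for subspaces of $\R^n$ at every angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d+e\le n$ and $1\le j\le\min(d,e)$. The exponent $\muexpA nAej$ measures how small the $j$-th canonical angle between a $d$-dimensional subspace $A$ of $\R^n$ and an $e$-dimensional rational subspace can be, in terms of the height of the latter. For all $(n,d,e,j)$, we prove that this exponent takes every value in $[n/(j(n-d-e+j)),+\infty]$ and that the left endpoint is its value almost everywhere, and we compute the Hausdorff dimension of the corresponding level sets. These results follow from a Khintchine--Jarn\'ik theorem valid for every angle. The spectrum and the almost sure value had been found by de Saxc\'e for the last angle $j=\min(d,e)$. We also construct algebraic subspaces which are badly approximable for all $e$ and $j$ at once, and we show that the spectrum for $(n,d,e,j)=(4,2,2,1)$ is exactly $[3,+\infty]$.
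\end{abstract}

\maketitle

\section{Introduction}

In \cite{schmidt67}, W. M. Schmidt asked how well a subspace of $\R^n$ can be approximated by rational subspaces of a given dimension. Two subspaces form several angles, and each angle has its own Diophantine exponent. The exponent of the largest angle is now well understood. This paper deals with the values taken by all of them.

We follow the notation of E. Joseph \cite{joseph22b}. Let $\Gr(d,n)$ be the Grassmannian of $d$-dimensional subspaces of the Euclidean space $\R^n$, and let $\mathfrak R_n(e)\subset\Gr(e,n)$ be the set of subspaces spanned by rational vectors. The \emph{height} $H(B)$ of $B\in\mathfrak R_n(e)$ is the covolume of $B\cap\Z^n$ in $B$. Fix positive integers $d,e,j$ with $d+e\le n$ and $j\le t=\min(d,e)$, and put
\[m=n-d-e+j,\qquad \kappa=jm,\qquad D=d(n-d).\]
For $A\in\Gr(d,n)$ and $B\in\Gr(e,n)$, we write $\psi_1(A,B)\le\cdots\le\psi_t(A,B)$ for the sines of their canonical angles. Thus $\psi_j(A,B)=0$ if and only if $\dim(A\cap B)\ge j$, a condition of codimension $\kappa$ on $A$ in the $D$-dimensional manifold $\Gr(d,n)$.

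Let $\mathfrak I_n(d,e)_j$ be the set of $A\in\Gr(d,n)$ such that $\psi_j(A,B)>0$ for all $B\in\mathfrak R_n(e)$. For such an $A$, the exponent $\muexpA nAej$ is the supremum of the $\beta$ for which
\[\psi_j(A,B)\le H(B)^{-\beta}\]
has infinitely many solutions $B\in\mathfrak R_n(e)$. The \emph{spectrum} is the set of values of this exponent on $\mathfrak I_n(d,e)_j$, and $\muexp ndej$ is its infimum.

Joseph proved that for $d=e=j=\ell$ the spectrum contains $[1+\frac1{2\ell}+(1+\frac1{4\ell^2})^{1/2},+\infty]$, and asked whether it contains $[n/(\ell(n-\ell)),+\infty]$ (see \cite{joseph22b}, Theorem 1.3 and Remark 4.1). N. de Saxc\'e has since settled the case of the last angle $j=t$. In \cite{saxce26} he describes the spectrum, proves a theorem of Khintchine type, and obtains the following result.

\begin{theorem}[de Saxc\'e]\label{th_saxce}
For every $A\in\mathfrak I_n(d,e)_t$, one has $\muexpA nAet\ge n/(t(n-d-e+t))$, with equality for almost every $A$.
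\end{theorem}

Pfitscher and Yu \cite{py26} have recently counted the solutions, again for the last angle. Much less was known for $j<t$. Bounds on $\muexp ndej$ are given in \cite{schmidt67,moshchevitin20,joseph22a,joseph22b}, and Guillot \cite{guillot24a,guillot24b} studies joint spectra by constructing special subspaces for which several exponents can be computed. To our knowledge, neither the spectrum nor the almost sure exponent had been determined in any case with $j<t$. Our main result holds for all $(n,d,e,j)$.

\begin{theorem}\label{th_spectrum}
One has
\[\left[\frac n{j(n-d-e+j)},+\infty\right]\subset\Big\{\muexpA nAej,\ A\in\mathfrak I_n(d,e)_j\Big\}.\]
More precisely, for every $\beta$ in this interval,
\[\dim_H\Big\{A\in\mathfrak I_n(d,e)_j,\ \muexpA nAej=\beta\Big\}=D-\kappa+\frac n\beta,\]
and $\muexpA nAej=n/\kappa$ for almost every $A\in\Gr(d,n)$.
\end{theorem}

It comes from a theorem of Khintchine--Jarn\'ik type. Hausdorff measures $\Haus^s$ on $\Gr(d,n)$ refer to a rotation-invariant Riemannian metric, so $\Haus^D$ is a multiple of the invariant probability measure.

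\begin{theorem}\label{th_KJ}
Let $\Psi\colon[1,+\infty)\to(0,+\infty)$ be non-increasing, and let $\mathcal A(\Psi)$ be the set of $A\in\mathfrak I_n(d,e)_j$ such that $\psi_j(A,B)\le\Psi(H(B))$ for infinitely many $B\in\mathfrak R_n(e)$. For every $s\in(0,\kappa]$,
\[\Haus^{D-\kappa+s}(\mathcal A(\Psi))=\begin{cases}0&\text{if }\sum_{q\ge1}q^{n-1}\Psi(q)^s<+\infty,\\[1mm] \Haus^{D-\kappa+s}(\Gr(d,n))&\text{if }\sum_{q\ge1}q^{n-1}\Psi(q)^s=+\infty.\end{cases}\]
\end{theorem}

The convergence half is a routine covering argument; a statement of this kind for $n=2d=2e$ and $j=1$ is due to Moshchevitin \cite{moshchevitin20}. The new part is the divergence half for $j<t$. The proofs in \cite{saxce26,py26} use a diagonal flow which expands the set $\{B,\ \psi_t(A,B)\le\epsilon\}$ to unit size, and this normalisation is not available for the other angles. We use a truncated second moment argument instead.

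The exponent $n/\kappa$ also appears in a Liouville inequality for explicit subspaces.

\begin{theorem}\label{th_cyclic}
Let $K\subset\R$ be a cyclic extension of $\Q$ of degree $n$, let $\sigma$ generate its Galois group, and let $(\omega_1,\ldots,\omega_n)$ be an integral basis of $K$. Put $L_k(x)=\sum_i\sigma^k(\omega_i)x_i$ and
\[A=\{x\in\R^n,\ L_1(x)=\cdots=L_{n-d}(x)=0\}\in\Gr(d,n).\]
There is $c>0$ such that for all $e\le n-d$ and all $B\in\mathfrak R_n(e)$,
\[\prod_{i=1}^{\min(d,e)}\psi_i(A,B)^{n-d-e+2i-1}\ge\frac c{H(B)^n}.\]
In particular, $\psi_j(A,B)^{j(n-d-e+j)}\ge cH(B)^{-n}$ for every $j\le\min(d,e)$.
\end{theorem}

Together with Theorem \ref{th_saxce}, either of Theorems \ref{th_spectrum} and \ref{th_cyclic} locates the bottom of every spectrum within a factor smaller than $2$.

\begin{corollary}\label{cor_bounds}
One has
\[\frac{n-t+j}{j(n-d-e+j)}\le\muexp ndej\le\frac n{j(n-d-e+j)}.\]
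\end{corollary}

For $j=t$, the inclusion in Theorem \ref{th_spectrum} is therefore an equality. This is not so in general, because $\muexp4221=3$ by \cite{joseph22a}. That case is the only one with $j<t$ and $n\le4$, and we find its whole spectrum.

\begin{theorem}\label{th_R4}
One has $\{\muexpA4A21,\ A\in\mathfrak I_4(2,2)_1\}=[3,+\infty]$.
\end{theorem}

For $n\ge5$ and $j<t$, we do not know which points of the remaining interval $[(n-t+j)/\kappa,n/\kappa)$ are in the spectrum, if any. In particular, the exact value of $\muexp ndej$ is left open in these cases.

Section \ref{sec_lemmas} gathers preliminary lemmas. Theorem \ref{th_cyclic} and Corollary \ref{cor_bounds} are proved in Section \ref{sec_cyclic}. Section \ref{sec_box} contains the second moment argument, which is the core of the paper. Theorems \ref{th_KJ}, \ref{th_spectrum} and \ref{th_R4} are proved in Section \ref{sec_spectrum}.

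\section{Some lemmas on angles, heights and volumes}\label{sec_lemmas}

Unless stated otherwise, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $n$. Grassmannians carry their invariant probability measures, and $\vol$ denotes Lebesgue measure.

Recall that $A$ and $B$ have orthonormal bases $(X_i)$ and $(Y_l)$, called \emph{principal}, such that $X_i\cdot Y_l=0$ for $i\ne l$ and $X_i\cdot Y_i$ is the cosine of the $i$-th angle (\cite{schmidt67}, Theorem 4). Hence $\dist(Y_i,A)=\psi_i(A,B)$ for $i\le t$. The first two lemmas collect results of Schmidt: see Lemmas 12 and 13 of \cite{schmidt67} for the first one, and \cite{schmidt67}, \cite[Chapter I]{schmidt91} and \cite{schmidt68} for the second one.

\begin{lemma}[Schmidt]\label{lem_angles}
The number $\psi_j(A,B)=\psi_j(B,A)$ is the least $\lambda$ for which some $j$-dimensional subspace $U\subset A$ satisfies $\dist(X,B)\le\lambda\norme X$ for all $X\in U$. For $g\in\GL_n(\R)$, one has $\psi_j(gA,gB)\ll_g\psi_j(A,B)$.
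\end{lemma}

\begin{lemma}[Schmidt]\label{lem_heights}
For rational subspaces $B,B'$ and $\gamma\in\GL_n(\Q)$, one has
\[H(B^\perp)=H(B),\qquad H(\gamma B)\ll_\gamma H(B),\qquad H(B\cap B')H(B+B')\le H(B)H(B'),\]
where $H(\{0\})=1$. For $H\ge1$, the number of $B\in\mathfrak R_n(e)$ with $H(B)\le H$ is $\asymp H^n$.
\end{lemma}

\begin{lemma}\label{lem_cover}
For $B\in\Gr(e,n)$ and $0<\epsilon\le1$, the set $\{A\in\Gr(d,n),\ \psi_j(A,B)\le\epsilon\}$ can be covered by $\ll\epsilon^{-(D-\kappa)}$ balls of radius $\epsilon$. Consequently, the complement of $\mathfrak I_n(d,e)_j$ has Hausdorff dimension at most $D-\kappa$.
\end{lemma}

\begin{proof}
By rotation invariance we may fix $B$. The pairs $(U,A)$ with $U\subset A\cap B$ and $\dim U=j$ form a compact manifold of dimension $j(e-j)+(d-j)(n-d)=D-\kappa$. It maps smoothly onto $\Sigma_B=\{A,\ \dim(A\cap B)\ge j\}$, so $\Sigma_B$ is covered by $\ll\epsilon^{-(D-\kappa)}$ balls of radius $\epsilon$. If $\psi_j(A,B)\le\epsilon$, then in terms of principal bases, $\Span(Y_1,\ldots,Y_j,X_{j+1},\ldots,X_d)$ is a point of $\Sigma_B$ at distance $\ll\epsilon$ from $A$.
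\end{proof}

We identify a $k$-tuple of vectors with the matrix $X$ having these columns, and we set $\Delta(X)=\det(\transp XX)^{1/2}$. Let
\[\Omega=\{g\in\GL_n(\R),\ \norme g\le2,\ \Vert g^{-1}\Vert\le2\},\]
where $\norme\cdot$ is the operator norm. We write $\E$ for the mean over $g\in\Omega$ with respect to normalised Lebesgue measure. The next lemma is a one-sided substitute for the mean value formula of Siegel and Rogers \cite{rogers55}. We shall need it for $k=n$ too.

\begin{lemma}\label{lem_mean}
Let $1\le k\le n$ and let $F\ge0$ be a Borel function on $\M_{n,k}(\R)$. Then
\[\E\sum_{\substack{X\in\M_{n,k}(\Z)\\ \mathrm{rk}\,X=k}}F(gX)\ll\int_{\M_{n,k}(\R)}F(Y)\,dY.\]
\end{lemma}

\begin{proof}
Write $X=OS$, where $O$ has orthonormal columns and $S\in\GL_k(\R)$; then $\abs{\det S}=\Delta(X)$. The law of $gO$ has bounded density, so the law of $gX$ has density $\ll\Delta(X)^{-n}$. It is supported on $\Omega X$, where $\Delta(Y)\asymp\Delta(X)$. It is therefore enough to show that for each $Y$, there are $\ll\Delta(Y)^n$ integer matrices $X$ of rank $k$ with $Y\in\Omega X$.

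The rows of such an $X$ lie in the ellipsoid $\mathcal K=\{vY,\ v\in\M_{1,n}(\R),\ \norme v\le2\}$ of $\R^k$, whose volume is $\ll\Delta(Y)$. If one such $X$ exists, then $\mathcal K$ contains $k$ independent integer vectors, so $k\mathcal K$ contains a fundamental domain for $\Z^k$. The translates of this domain by the integer points of $\mathcal K$ are disjoint and lie in $(k+1)\mathcal K$. Hence there are $\ll\Delta(Y)$ choices for each of the $n$ rows.
\end{proof}

For $1\le k\le p$, the Blaschke--Petkantschin formula (\cite{sw08}, Theorem 7.2.1) reads
\begin{equation}\label{eq_BP}
\int_{(\R^p)^k}F(X)\,dX=b_{p,k}\int_{\Gr(k,p)}\int_{T^k}F(X)\Delta(X)^{p-k}\,dX\,dT,
\end{equation}
with a constant $b_{p,k}>0$. Call an independent $k$-tuple \emph{reduced} if its Gram matrix is reduced in Minkowski's sense. We use two classical facts (see \cite{siegel89}): every lattice has a reduced basis, and the reduced bases of $\R^k$ with $\Delta\le1$ form a set of finite volume.

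\begin{lemma}\label{lem_reduced}
There is a finite constant $c_{p,k}$ such that for every Borel function $\phi\ge0$,
\[\int_{X\in(\R^p)^k\ \mathrm{reduced}}\phi(\Span X,\Delta(X))\,dX=c_{p,k}\int_{\Gr(k,p)}\int_0^{+\infty}\phi(T,h)h^{p-1}\,dh\,dT.\]
\end{lemma}

\begin{proof}
Let $\nu_h(\mathcal T)$ be the volume of the set of reduced $X$ with $\Span X\in\mathcal T$ and $\Delta(X)\le h$. The measure $\nu_1$ on $\Gr(k,p)$ is rotation-invariant, and it is finite by \eqref{eq_BP}. The dilation by $h^{1/k}$ gives $\nu_h=h^p\nu_1$.
\end{proof}

\section{Subspaces defined over a cyclic field}\label{sec_cyclic}

We first derive Corollary \ref{cor_bounds} and compare it with earlier bounds. Theorem \ref{th_cyclic} is proved afterwards.

\subsection{New bounds for the minimal exponent}

Schmidt's general upper bound is
\[\muexp ndej\le\frac1j\left\lceil\frac{e(n-e)+1}{n-d-e+1}\right\rceil.\]
The bound of Corollary \ref{cor_bounds} is strictly smaller whenever $t\ge2$, since then $e(n-e)+1>n$. It also gives
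\[\muexp5221\le\frac52,\qquad\muexp5321\le5,\qquad\muexp9431\le3,\qquad\muexp{30}{10}81\le\frac{30}{13},\]
where the bounds of \cite{joseph22a,joseph22b} are $3$, $6$, $32/5$ and $50/3$. Schmidt proved the lower bound of the corollary when $n-t+j\ge\kappa$. The removal of this condition is only an application of Theorem \ref{th_saxce}.

\begin{proof}[Proof of Corollary \ref{cor_bounds}.]
If $p\equiv1\pmod{2n}$ is prime, the $p$-th cyclotomic field has a real cyclic subfield of degree $n$. Theorem \ref{th_cyclic} then gives the upper bound.

Let $A\in\mathfrak I_n(d,e)_j$. We apply Theorem \ref{th_saxce} inside a rational subspace $F$ of dimension $n-t+j$. This is allowed because a rational isomorphism $F\to\R^{n-t+j}$ changes heights and angles by bounded factors.

If $t=d$, choose $F$ transverse to $A$, so that $A'=A\cap F$ has dimension $j$. For all rational $B\subset F$ of dimension $e$, Lemma \ref{lem_angles} gives $0<\psi_j(A,B)\le\psi_j(A',B)$.

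If $t=e$, choose a rational subspace $C$ of dimension $e-j$ with $A\cap C=\{0\}$. Let $F=C^\perp$, and let $A'$ be the orthogonal projection of $A$ to $F$; it has dimension $d$. If $B'\subset F$ is rational of dimension $j$, then $B=B'\oplus C$ satisfies $H(B)\le H(C)H(B')$ and, by Lemma \ref{lem_angles}, $0<\psi_j(A,B)\le\psi_j(A',B')$.

In both cases the angle on the right is a last angle in $F$, and by Theorem \ref{th_saxce} its exponent is at least $(n-t+j)/(jm)$.
\end{proof}

\subsection{Two lemmas}

The first lemma is the classical analogue, for $\sigma$, of the Wronskian criterion (determinants of Casorati and Moore).

\begin{lemma}\label{lem_casorati}
If $\alpha_1,\ldots,\alpha_e\in K$ are linearly independent over $\Q$, then the matrix $(\sigma^{i-1}(\alpha_l))_{1\le i,l\le e}$ is invertible.
\end{lemma}

\begin{proof}
It suffices to show that if $\lambda_0,\ldots,\lambda_k\in K$ are not all zero, then the kernel of $P=\sum_{i\le k}\lambda_i\sigma^i$ on $K$ has dimension at most $k$ over $\Q$. This is clear for $k=0$. If $k\ge1$ and $P(\alpha)=0$ with $\alpha\ne0$, the coefficients $\lambda_i\sigma^i(\alpha)$ of $x\mapsto P(\alpha x)$ have sum zero. So this operator equals $P'\circ(\sigma-1)$, where $P'$ has the same form with $k-1$ in place of $k$. Since $\ker(\sigma-1)=\Q$, the result follows by induction.
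\end{proof}

\begin{lemma}\label{lem_windows}
For $k\in\Z/n\Z$, let $\nu_k$ be the number of residues modulo $n$ common to $\{k+1,\ldots,k+e\}$ and $\{n-d+1,\ldots,n\}$. For $1\le i\le t$, exactly $n-d-e+2i-1$ values of $k$ satisfy $\nu_k<i$.
\end{lemma}

\begin{proof}
One has $\nu_k=0$ for $0\le k\le n-d-e$. The other residues are $k=n-d-e+x$ with $1\le x\le d+e-1$, and then $\nu_k=\min(x,t,d+e-x)$. This is less than $i$ for $2(i-1)$ values of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{th_cyclic}}

The forms $L_k$, $k\in\Z/n\Z$, are linearly independent, so $\dim A=d$. In this proof, constants may depend on the $\omega_i$. Let $(X_1,\ldots,X_e)$ be a basis of $B\cap\Z^n$ and
\[\delta_k=\det(L_{k+i}(X_l))_{1\le i,l\le e}=\sigma^k(\delta_0).\]
The numbers $L_1(X_l)$ are algebraic integers, linearly independent over $\Q$. By Lemma \ref{lem_casorati}, $\delta_0$ is a non-zero algebraic integer, so $\prod_k\abs{\delta_k}\ge1$.

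Let $(Y_1,\ldots,Y_e)$ be a principal basis of $B$. Write $\psi_l=\psi_l(A,B)$ for $l\le t$ and $\psi_l=1$ for $l>t$. Then $\abs{\delta_k}=H(B)\abs{\det(L_{k+i}(Y_l))}$. All the entries of this last matrix are $\ll1$. In $e-\nu_k$ of its rows the linear form vanishes on $A$, so the $l$-th entry of such a row is $\ll\psi_l$. Since $(\psi_l)$ is non-decreasing, expanding the determinant gives
\[\abs{\delta_k}\ll H(B)\prod_{i>\nu_k}\psi_i.\]
Multiplying over $k$ and using Lemma \ref{lem_windows} proves the first inequality. The second one follows because $\sum_{i\le j}(n-d-e+2i-1)=j(n-d-e+j)$.\qed

\section{Rational subspaces in a thin box}\label{sec_box}

In this section $d$ plays no role: $e,j,m$ are any integers with $1\le j\le e$ and $1\le m\le n-e$, and $\kappa=jm$. For $M\in\M_{n-e,e}(\R)$, let $\Gamma(M)=\{(x,Mx),\ x\in\R^e\}$ be its graph and $M^\flat\in\M_{m,j}(\R)$ its upper left block. Let $\abs M$ be the largest absolute value of an entry of $M$. For $0<\epsilon\le1$, the box
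\[\mathcal E_\epsilon=\{\Gamma(M),\ \abs M\le1,\ \vert M^\flat\vert\le\epsilon\}\subset\Gr(e,n)\]
has measure $\asymp\epsilon^\kappa$. We show that, with probability bounded below, a random translate of it contains a rational subspace of the height that this measure predicts.

\begin{proposition}\label{prop_box}
There are $c_1,c_2>0$ such that the following holds for all small enough $\epsilon$. With probability at least $c_2$ over $g\in\Omega$, there exists $B\in\mathfrak R_n(e)$ such that $gB\in\mathcal E_\epsilon$ and $H(B)\le c_1\epsilon^{-\kappa/n}$.
\end{proposition}

The obstacle to a second moment argument comes from pairs of subspaces which share a rational subspace $C$ of small height. (Over the space of all lattices the second moment can even be infinite; see \cite{py26}, where a different truncation is used for the last angle.) We shall discard the $C$ whose height is below a threshold which depends on the position of $gC$.

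Put $H=\epsilon^{-\kappa/n}$. For $1\le k<e$ and $T\in\Gr(k,n)$, let $p(T)$ be the probability that a uniformly distributed $e$-dimensional subspace containing $T$ belongs to $\mathcal E_\epsilon$. The threshold is
\[h_0(T)=\big(H^{n-k}p(T)\big)^{1/(n-e)}.\]
For a rational subspace $C$, let $H_g(C)$ be the covolume of $g(C\cap\Z^n)$ in $gC$; one has $H_g(C)\asymp H(C)$ for $g\in\Omega$. Finally, let
\[\mathcal B(g)=\{B\in\mathfrak R_n(e),\ gB\in\mathcal E_\epsilon,\ H_g(B)\le H\}.\]

\subsection{Two lemmas on the threshold}

\begin{lemma}\label{lem_threshold}
Assume that $j<e$ and $m<n-e$. There is $\eta>0$ such that for $1\le k<e$,
\[\int_{\Gr(k,n)}h_0(T)^n\,dT\ll\epsilon^\eta.\]
\end{lemma}

\begin{proof}
Put $r=e-k$, $q=n/(n-e)$ and $\theta=m/(n-e)\in(0,1)$. Since $\kappa(n-k)/(n-e)=\kappa+jr\theta$, we have
\begin{equation}\label{eq_h0}
h_0(T)^n=\epsilon^{-\kappa-jr\theta}p(T)^q.
\end{equation}
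If $\Gamma(M)\in\mathcal E_\epsilon$, the first $m$ rows of $M$ lie in the ellipsoid
\[\mathcal K=\{y\in\R^e,\ \epsilon^{-2}(y_1^2+\cdots+y_j^2)+y_{j+1}^2+\cdots+y_e^2\le e\},\]
whose volume is $\ll\epsilon^j$. For $R\in\Gr(r,e)$, let $v(R)$ be the $r$-dimensional volume of $\mathcal K\cap R$, and let $w(R)=\epsilon^{-jr}v(R)^e$.

\begin{claim}\label{claim_sections}
One has $\int h_0(T)^n\,dT\ll\int_{\Gr(r,e)}w(R)^\theta\,dR$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_sections}.]
If $p(T)>0$, then $T$ is a graph over some $S\in\Gr(k,e)$:
\[T=\{(x,\,y_1\cdot x,\ldots,y_{n-e}\cdot x),\ x\in S\},\qquad y_1,\ldots,y_{n-e}\in S.\]
The graphs $\Gamma(M)$ containing $T$ are those for which the rows of $M$ are $y_i+y_i'$ with $y_i'\in S^\perp$. These parametrisations are smooth. So $dT$ has a continuous density with respect to $dS\,dy$, and the uniform measure on the subspaces containing $T$ has a density with respect to $dy'$ which is continuous in $(S,y,y')$. Both densities are bounded on the compact set where all the $y_i$ and $y_i'$ have norm at most $\sqrt e$. This set does not depend on $\epsilon$, and it is the only one that contributes. Therefore
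\[p(T)\ll\prod_{i=1}^m\phi_S(y_i),\qquad\text{where }\phi_S(y)=\vol\{y'\in S^\perp,\ y+y'\in\mathcal K\}.\]
Among parallel sections of an ellipsoid the central one is the largest, so $\phi_S\le v(S^\perp)$. Moreover $\int_S\phi_S=\vol\mathcal K$. Hence $\int_S\phi_S^q\ll\epsilon^jv(S^\perp)^{q-1}$ and
\[\int p(T)^q\,dT\ll\epsilon^{jm}\int_{\Gr(k,e)}v(S^\perp)^{m(q-1)}\,dS.\]
As $m(q-1)=e\theta$, the claim follows from \eqref{eq_h0}.
\end{proof}

Apply \eqref{eq_BP} to the indicator function of $\mathcal K^r\subset(\R^e)^r$. Since $\mathcal K\cap R$ is a linear image of the unit ball of $R$, the inner integral is a constant multiple of $v(R)^rv(R)^{e-r}$. So $\int v(R)^e\,dR$ is a constant multiple of $(\vol\mathcal K)^r$, which is a formula of Furstenberg and Tzkoni \cite{ft71}. In particular,
\begin{equation}\label{eq_FT}
\int w(R)\,dR\ll1.
\end{equation}

To gain a power of $\epsilon$, we show that $w$ is usually small. Let $J(R)$ be the absolute Jacobian of the projection of $R$ to the first $r$ coordinates, and let $u=\min(j,r)$. The projection of $\mathcal K$ to these coordinates has volume $\ll\epsilon^u$, so $v(R)J(R)\ll\epsilon^u$. Since $ue-jr=u(e-\max(j,r))\ge1$, we get
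\[w(R)\ll\epsilon J(R)^{-e}.\]
A uniform $R$ is the span of a standard Gaussian matrix $G\in\M_{e,r}(\R)$. Then $J(R)=\abs{\det G'}/\Delta(G)$, where $G'$ is the upper $r\times r$ block of $G$. By Gram--Schmidt, $\abs{\det G'}$ is a product of independent $\chi$ variables, so $\abs{\det G'}^{-1/2}$ has finite mean. By the Cauchy--Schwarz inequality, $J^{-1/4}$ is integrable. Thus the set where $J<\epsilon^{1/(2e)}$ has measure $\ll\epsilon^{1/(8e)}$. Outside this set $w\ll\epsilon^{1/2}$, and on this set we use H\"older's inequality and \eqref{eq_FT}. We obtain
\[\int w(R)^\theta\,dR\ll\epsilon^{\theta/2}+\epsilon^{(1-\theta)/(8e)},\]
and Claim \ref{claim_sections} concludes.
\end{proof}

For a rational subspace $C$, let $N_1(g,C)$ be the number of $B\in\mathcal B(g)$ containing $C$. Let $N_2(g,C)$ be the number of pairs $(B_1,B_2)\in\mathcal B(g)^2$ with $B_1\cap B_2=C$.

\begin{lemma}\label{lem_moments}
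Assume that $2e\le n$ and let $\ell\in\{1,2\}$. Then $\E N_\ell(g,\{0\})\ll1$. For $1\le k<e$ and every Borel function $\phi\ge0$,
\[\E\sum_{C\in\mathfrak R_n(k)}\phi(gC,H_g(C))N_\ell(g,C)\ll\int_{\Gr(k,n)}\int_0^{+\infty}\phi(T,h)\left(\frac{h_0(T)}h\right)^{\ell(n-e)}h^{n-1}\,dh\,dT.\]
\end{lemma}

\begin{proof}
Let $r=e-k$. Consider a configuration $(C,B_1,\ldots,B_\ell)$ counted on the left, and put $T=gC$ and $h=H_g(C)$. Choose a reduced basis $X^0$ of $g(C\cap\Z^n)$. The orthogonal projection of $g(B_i\cap\Z^n)$ to $T^\perp$ is a lattice of rank $r$ and covolume $H_g(B_i)/h$. Lift a reduced basis of it to $g(B_i\cap\Z^n)$ and translate the lifts by vectors of $g(C\cap\Z^n)$. We get an $r$-tuple $X^i$ such that:
\begin{itemize}
\item the projections of its vectors to $T$ lie in the parallelotope spanned by $X^0$;
\item its projection $\bar X^i$ to $T^\perp$ is reduced, $\Delta(\bar X^i)\le H/h$, and $T\oplus\Span\bar X^i\in\mathcal E_\epsilon$.
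\end{itemize}
The tuple $(X^0,\ldots,X^\ell)$ consists of $k+\ell r\le n$ independent vectors of $g\Z^n$, and it determines the configuration. By Lemma \ref{lem_mean}, the left-hand side is at most a constant times the integral of $\phi(\Span X^0,\Delta(X^0))$ over all real tuples satisfying these conditions.

For fixed $X^0$, Lemma \ref{lem_reduced} applied in $T^\perp$ shows that each $X^i$ ranges over a set of volume
\[\ll h^r\,p(T)\,(H/h)^{n-k}=(h_0(T)/h)^{n-e}.\]
Integrating over $X^0$ with Lemma \ref{lem_reduced} gives the stated bound. When $C=\{0\}$ there is no $X^0$, and the same argument gives $\E N_\ell(g,\{0\})\ll(H^n\epsilon^\kappa)^\ell=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_box}}

One has $(gB)^\perp=\transp g^{-1}B^\perp$, and exchanging the two factors of $\R^e\times\R^{n-e}$ turns $\Gamma(M)^\perp$ into $\Gamma(-\transp M)$. The map $g\mapsto\transp g^{-1}$ preserves $\Omega$ and changes measures by bounded factors. So the statements for $(e,j,m)$ and for $(n-e,m,j)$ are equivalent, and it is enough to treat the following two cases.

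\medskip
\emph{First case: $j<e$, $m<n-e$ and $2e\le n$.} The measure on $\Omega$ is invariant under left multiplication by orthogonal matrices, so $gB$ is uniformly distributed for each $B$. Each of the $\gg H^n$ rational subspaces of height at most $2^{-e}H$ therefore lies in $\mathcal B(g)$ with probability $\gg\epsilon^\kappa$. Hence $\E\,\#\mathcal B(g)\gg1$.

Call $B\in\mathcal B(g)$ \emph{regular} if $H_g(C)>h_0(gC)$ for every rational $C\subset B$ with $0<\dim C<e$. Let $\mathcal N(g)$ be the number of regular $B$. By Lemma \ref{lem_moments} with $\ell=1$ and Lemma \ref{lem_threshold},
\[\E(\#\mathcal B(g)-\mathcal N(g))\ll\sum_{k=1}^{e-1}\int_{\Gr(k,n)}\int_0^{h_0(T)}h_0(T)^{n-e}h^{e-1}\,dh\,dT\ll\epsilon^\eta.\]
Thus $\E\mathcal N\gg1$ for small $\epsilon$.

To bound $\E\mathcal N^2$, we sort the pairs of regular subspaces by their intersection $C$. The pairs with $\dim C\in\{0,e\}$ contribute $\ll1$, by the first assertion of Lemma \ref{lem_moments}. For the other pairs, $h=H_g(C)$ satisfies $h>h_0(gC)$, and $1\ll h\ll H^2$ by Lemma \ref{lem_heights}. Since $2(n-e)\ge n$, for $h>h_0(T)$ we have
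\[\left(\frac{h_0(T)}h\right)^{2(n-e)}h^{n-1}\le\frac{h_0(T)^n}h.\]
By Lemma \ref{lem_moments} with $\ell=2$ and Lemma \ref{lem_threshold}, these pairs contribute $\ll\epsilon^\eta\log(2H)\ll1$. So $\E\mathcal N^2\ll1$. By the Cauchy--Schwarz inequality, $\mathcal N>0$ with probability at least $(\E\mathcal N)^2/\E\mathcal N^2\gg1$.

\medskip
\emph{Second case: $j=e$.} This corresponds to a last angle, and the diagonal flow used in \cite{saxce26} applies. The matrix $\tau=\epsilon^{m/n}\mathrm{diag}(I_e,\epsilon^{-1}I_m,I_{n-e-m})$ has determinant $1$ and maps $\mathcal E_\epsilon$ onto $\mathcal E_1$. By Lemma \ref{lem_mean} with $k=1$, the lattice $\tau g\Z^n$ has a non-zero vector of norm at most $\delta$ with probability $\ll\delta^n$. Fix $\delta$ so that this probability is at most $1/2$.

For the remaining $g$, Minkowski's second theorem shows that $\tau g\Z^n$ has covering radius $\ll1$. Multiply the first $e$ vectors of the canonical basis by a large constant and take nearest lattice points. They span a subspace $\tau gB\in\mathcal E_1$, with $B$ rational and $H_{\tau g}(B)\ll1$. On any subspace belonging to $\mathcal E_1$, the projection to $\R^e$ changes volumes by a bounded factor, and $\tau$ multiplies projected volumes by $\epsilon^{me/n}=\epsilon^{\kappa/n}$. Therefore $gB\in\mathcal E_\epsilon$ and $H(B)\asymp H_g(B)\ll\epsilon^{-\kappa/n}$.\qed

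\section{The spectrum of $\muexpA n\bullet ej$}\label{sec_spectrum}

We return to $m=n-d-e+j$. We shall cut $\Gr(d,n)$ into slices of dimension $\kappa$, on which the problem becomes one of approximation by points. Split the coordinates into consecutive blocks:
\[\R^n=V_1\oplus V_2\oplus V_3\oplus V_4,\qquad\text{of dimensions }j,\ e-j,\ m,\ d-j.\]
Let $A_0=V_1\oplus V_4$. For $Y\in\mathrm{Hom}(A_0,V_2\oplus V_3)\simeq\R^D$, extended by zero on $V_2\oplus V_3$, put $u_Y=I_n+Y$ and $A_Y=u_YA_0$. Then $u_{Y+Y'}=u_Yu_{Y'}$, and $Y\mapsto A_Y$ is a chart of $\Gr(d,n)$ whose image has full measure. Write $Y=(Z,W)$, where $Z\in\mathrm{Hom}(V_1,V_3)\simeq\R^\kappa$ and $W\in\R^{D-\kappa}$ collects the other blocks. We give $\R^\kappa$ the maximum norm. When $D=\kappa$, the space of the $W$ is a point of measure $1$.

If $u_{(0,W)}^{-1}B$ is a graph $\Gamma(M)$, we set $\zeta_B(W)=M^\flat\in\R^\kappa$; otherwise $\zeta_B(W)$ is undefined. The map $u_{(Z,0)}$ permutes the graphs, and adds $Z$ to the block $M^\flat$. Hence, for $Y=(Z,W)$, the subspace $u_Y^{-1}B$ is a graph $\Gamma(M')$ if and only if $\zeta_B(W)$ is defined, and then
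\begin{equation}\label{eq_zeta}
M'^\flat=\zeta_B(W)-Z.
\end{equation}
The vector of $\Gamma(M')$ above $x\in V_1$ has norm at least $\norme x$ and lies at distance $\Vert M'^\flat x\Vert$ from $A_0$. So Lemma \ref{lem_angles} gives
\begin{equation}\label{eq_angle}
\psi_j(A_Y,B)\ll_Y\abs{Z-\zeta_B(W)}.
\end{equation}
Let $\mathcal Z_N(W)$ be the finite set of the points $\zeta_B(W)$ with $B\in\mathfrak R_n(e)$ and $H(B)\le2^N$.

\subsection{Two lemmas on the points of a slice}

These lemmas follow the method of ubiquitous systems (see \cite{bdv06}), with Proposition \ref{prop_box} as input.

\begin{lemma}\label{lem_ubiquity}
There is $c_3>0$ with the following property. Let $\rho_N\to0$ be positive numbers with $2^{nN}\rho_N^\kappa\to+\infty$, and let $S_N=\{(Z,W),\ \dist(Z,\mathcal Z_N(W))\le\rho_N\}$. Then for every measurable set $Q\subset\R^D$ of finite measure,
\[\liminf_{N\to+\infty}\vol(S_N\cap Q)\ge c_3\vol Q.\]
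\end{lemma}

\begin{proof}
Let $P$ be the stabiliser of $A_0$ in $\GL_n(\R)$. Fix a compact neighbourhood $P_0$ of the identity in $P$, so small that $f^{-1}\Gamma(M)$ is a graph $\Gamma(M')$ whenever $f\in P_0$ and $\abs M\le1$. The matrix $M'$ depends smoothly on $(f,M)$. The condition $M^\flat=0$ is equivalent to $\dim(\Gamma(M)\cap A_0)\ge j$, so it implies $M'^\flat=0$. By the mean value inequality,
\begin{equation}\label{eq_flat}
\vert M'^\flat\vert\ll\vert M^\flat\vert.
\end{equation}

The map $(f,Y)\mapsto fu_Y^{-1}$ is a diffeomorphism from $P\times\R^D$ onto an open subset of $\GL_n(\R)$. Let $\Omega'$ be the image of $P_0\times[0,1]^D$. Since $\GL_n(\Q)$ is dense, finitely many sets $\Omega'\gamma$ with $\gamma\in\GL_n(\Q)$ cover $\Omega$. For each small $\epsilon$, one of them contains a subset of measure $\gg1$ of the matrices $g$ given by Proposition \ref{prop_box}. Replacing $B$ by $\gamma B$, we get a set of measure $\gg1$ of pairs $(f,Y)\in P_0\times[0,1]^D$ for which $fu_Y^{-1}B\in\mathcal E_\epsilon$ for some $B$ of height $\ll\epsilon^{-\kappa/n}$.

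Take for $\epsilon$ a small constant multiple of $\rho_N$. By \eqref{eq_zeta}, \eqref{eq_flat} and Fubini's theorem, there is $c_3>0$ such that for large $N$, the system
\begin{equation}\label{eq_system}
H(B)\ll\rho_N^{-\kappa/n},\qquad\abs{Z-\zeta_B(W)}\le\rho_N
\end{equation}
has a solution $B$ for all $(Z,W)$ in a subset of $[0,1]^D$ of measure at least $c_3$.

Let $Q\subset\R^D$ be a dyadic cube of side at most $1$. That subset has density at least $c_3$ in one of the dyadic cubes $Q'\subset[0,1]^D$ of the same size. Write $Q=Q'+Y_0$; for fixed $Q$, the rational point $Y_0$ takes finitely many values. Replacing $(Y,B)$ by $(Y+Y_0,u_{Y_0}B)$ does not change $u_Y^{-1}B$. So the second inequality of \eqref{eq_system} is preserved, while the new height is $\ll_Q\rho_N^{-\kappa/n}=o(2^N)$. Thus $\vol(S_N\cap Q)\ge c_3\vol Q$ for large $N$. The general case follows by approximating $Q$ in measure by finite unions of dyadic cubes.
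\end{proof}

\begin{lemma}\label{lem_full}
Let $(r_N)$ be positive numbers with $\sum_N2^{nN}r_N^\kappa=+\infty$. For almost every $W$, almost every $Z\in\R^\kappa$ satisfies $\dist(Z,\mathcal Z_N(W))\le r_N$ for infinitely many $N$.
\end{lemma}

\begin{proof}
Decreasing $r_N$ if necessary, we may assume that $b_N=2^{nN}r_N^\kappa\le1$. Define $\rho_N$ and $a_N$ by
\[\rho_N^\kappa=2^{-nN}(2+b_1+\cdots+b_N),\qquad a_N=\left(\frac{r_N}{\rho_N}\right)^\kappa=\frac{b_N}{2+b_1+\cdots+b_N}.\]
Then $r_N\le\rho_N$, $\rho_{N+1}^\kappa\le\rho_N^\kappa/2$ and $\sum a_N=+\infty$, and Lemma \ref{lem_ubiquity} applies to $(\rho_N)$.

Fix a cube $Q\subset\R^\kappa$ with rational vertices and sides parallel to the axes. Let $G_N$ be the set of $W$ such that $\vol\{Z\in Q,\ (Z,W)\in S_N\}\ge\frac12c_3\vol Q$. For any set $\mathcal W$ of finite measure, Lemma \ref{lem_ubiquity} applied to $Q\times\mathcal W$ gives $\liminf\vol(G_N\cap\mathcal W)\ge\frac12c_3\vol\mathcal W$. It follows that for almost every $W$,
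\begin{equation}\label{eq_div}
\sum_{N,\ W\in G_N}a_N=+\infty.
\end{equation}
Indeed, the sum would otherwise be bounded on some $\mathcal W$ of finite positive measure, and integrating it would give $\sum a_N\vol(G_N\cap\mathcal W)<+\infty$.

Fix $W$ satisfying \eqref{eq_div} for all the countably many cubes $Q$. Given $Q$, consider only the large $N$ such that $W\in G_N$. Choose a maximal $3\rho_N$-separated subset of $\mathcal Z_N(W)\cap2Q$, where $2Q$ is the concentric cube of double size. The balls of radius $4\rho_N$ around its points cover a proportion $\gg1$ of $Q$, so it has $\asymp\rho_N^{-\kappa}\vol Q$ points. Let $E_N\subset3Q$ be the union of the disjoint balls of radius $r_N$ around these points. Then $\vol E_N\asymp a_N\vol Q$. For $N<N'$, a ball of $E_N$ meets $\ll(r_N/\rho_{N'})^\kappa+1$ balls of $E_{N'}$. Hence
\[\vol(E_N\cap E_{N'})\ll\frac{\vol Q}{\rho_N^\kappa}\left(\frac{r_N^\kappa}{\rho_{N'}^\kappa}+1\right)r_{N'}^\kappa\le\big(a_Na_{N'}+2^{N-N'}a_{N'}\big)\vol Q.\]
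By \eqref{eq_div} and the Chung--Erd\H os form of the Borel--Cantelli lemma,
\[\vol(\limsup E_N)\ge\limsup_{L\to+\infty}\frac{\big(\sum_{N\le L}\vol E_N\big)^2}{\sum_{N,N'\le L}\vol(E_N\cap E_{N'})}\gg\vol Q,\]
with a constant independent of $Q$. So the set of $Z$ in the statement has density $\gg1$ in every cube $3Q$. Its complement has no density point, and is therefore null.
\end{proof}

\subsection{Proof of Theorem \ref{th_KJ}}

Since $\Psi$ is non-increasing, the series of the theorem converges if and only if $\sum_N2^{nN}\Psi(2^N)^s$ does.

Assume that it converges. By Lemma \ref{lem_heights}, $\sum_B\Psi(H(B))^s<+\infty$. For every large $H_0$, Lemma \ref{lem_cover} provides a cover of $\mathcal A(\Psi)$ by balls whose radii, raised to the power $D-\kappa+s$, have sum $\ll\sum_{H(B)\ge H_0}\Psi(H(B))^s$. Hence $\Haus^{D-\kappa+s}(\mathcal A(\Psi))=0$.

Assume now that it diverges. Choose positive numbers $r_N=o(\Psi(2^N))$ such that $\sum2^{nN}r_N^s$ still diverges; in particular $r_N\to0$. Let $F$ be the Borel set of the $(Z,W)$ such that $\dist(Z,\mathcal Z_N(W))\le r_N$ for infinitely many $N$.

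Let $Y\in F$ with $A_Y\in\mathfrak I_n(d,e)_j$. By \eqref{eq_angle}, for infinitely many $N$ there is $B$ with $H(B)\le2^N$ and $0<\psi_j(A_Y,B)\ll_Yr_N$. These $B$ form an infinite set, and for large $N$ they satisfy $\psi_j(A_Y,B)\le\Psi(2^N)\le\Psi(H(B))$. So $A_Y\in\mathcal A(\Psi)$. The complement of $\mathfrak I_n(d,e)_j$ is $\Haus^{D-\kappa+s}$-null by Lemma \ref{lem_cover}, and the chart is bi-Lipschitz on compact sets. It remains to show that $F$ has full measure if $s=\kappa$, and that $\Haus^{D-\kappa+s}(F\cap[0,1]^D)=+\infty$ if $s<\kappa$.

The first assertion is Lemma \ref{lem_full}. For the second one we combine mass transference with slicing, as in \cite{bv06b}. The mass transference principle (\cite{bv06a}, Theorem 2) concerns a sequence of balls of $\R^\kappa$ with radii $\delta_i\to0$. It states that if the concentric balls of radii $\delta_i^{s/\kappa}$ have a limsup of full measure, then the limsup of the original balls has infinite $\Haus^s$-measure in every ball. By Lemma \ref{lem_full} applied to $(r_N^{s/\kappa})$, for almost every $W$ this hypothesis holds for the balls of radius $r_N$ centred at the points of $\mathcal Z_N(W)$, $N\ge1$. Thus
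\[\Haus^s\{Z\in[0,1]^\kappa,\ (Z,W)\in F\}=+\infty\quad\text{for almost every }W.\]
The upper integral of the left-hand side over $W\in[0,1]^{D-\kappa}$ is at most a constant times $\Haus^{D-\kappa+s}(F\cap[0,1]^D)$ (\cite{mattila95}, Theorem 7.7). This measure is therefore infinite.\qed

\subsection{Proof of Theorem \ref{th_spectrum}}

Write $\mathcal A_\beta$ for the set $\mathcal A(\Psi)$ with $\Psi(q)=q^{-\beta}$, and $\mathcal L_\beta$ for the level set of the theorem.

Let $n/\kappa\le\beta<+\infty$ and $s=n/\beta$. By Theorem \ref{th_KJ}, the set $\mathcal A_\beta$ has positive $\Haus^{D-\kappa+s}$-measure, and full measure if $s=\kappa$. On the other hand, $\mathcal A_{\beta+1/\ell}$ is $\Haus^{D-\kappa+s}$-null for every $\ell\ge1$. Since
\[\mathcal L_\beta\supset\mathcal A_\beta\setminus\bigcup_{\ell\ge1}\mathcal A_{\beta+1/\ell},\]
the set $\mathcal L_\beta$ is non-empty, has dimension at least $D-\kappa+n/\beta$, and has full measure if $\beta=n/\kappa$.

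If $n/\kappa<\beta'<\beta\le+\infty$, then $\mathcal L_\beta\subset\mathcal A_{\beta'}$, and $\dim_H\mathcal A_{\beta'}\le D-\kappa+n/\beta'$ by Theorem \ref{th_KJ}. Letting $\beta'$ tend to $\beta$ gives the upper bound on the dimension.

It remains to bound $\mathcal L_{+\infty}$ from below. For almost every $W$, the points $\zeta_B(W)$ are dense in $\R^\kappa$, by Lemma \ref{lem_full} with $r_N=2^{-nN/\kappa}$. For almost every $W$, each of the closed sets $\{Z,\ \psi_j(A_{(Z,W)},B)=0\}$ is null by Fubini's theorem, hence nowhere dense. For such a $W$, Baire's theorem gives a point $Z$ outside these closed sets which lies in all the dense open sets
\[\bigcup_B\big\{Z,\ \abs{Z-\zeta_B(W)}<(2H(B))^{-\ell}\big\},\qquad\ell\ge1.\]
By \eqref{eq_angle}, $A_{(Z,W)}\in\mathcal L_{+\infty}$. So $\mathcal L_{+\infty}$ is non-empty, and in the chart it projects onto a subset of full measure of $\R^{D-\kappa}$. Its dimension is therefore at least $D-\kappa$.\qed

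\subsection{Proof of Theorem \ref{th_R4}}

The spectrum is contained in $[3,+\infty]$ by Corollary \ref{cor_bounds}, and contains $+\infty$ by Theorem \ref{th_spectrum}. Identify $\R^4$ with $\mathbb C^2$ and $\Z^4$ with $\Z[i]^2$. For $z$ on the circle $\abs z^2=7$, let $A_z=\{(u,zu),\ u\in\mathbb C\}$. Up to the sign of a coordinate, these are the planes with which Joseph \cite{joseph22a} proves that $\muexp4221=3$, and the first half of the proof of the next claim is his argument. Let $\omega(z)$ be the supremum of the $\omega$ such that
\[\abs{a+\im(zw)}\le\norme{(a,w)}^{-\omega}\]
for infinitely many $(a,w)\in\Z\times\Z[i]$. This is the usual exponent of the linear form with coefficients $1$, $\mathrm{Re}\,z$ and $\im z$. In particular $\omega(z)\ge2$.

\begin{claim}\label{claim_R4}
If $\omega(z)<+\infty$, then $A_z\in\mathfrak I_4(2,2)_1$ and $\muexpA4{A_z}21=1+\omega(z)$.
\end{claim}

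\begin{proof}
Let $B$ be spanned by two integer vectors $X_1=(u_1,v_1)$ and $X_2=(u_2,v_2)$. The map $(u,v)\mapsto v-zu$ vanishes on $A_z$ and is $\sqrt8$ times an isometry on $A_z^\perp$. Computing the area spanned by the images of $X_1$ and $X_2$ gives
\begin{equation}\label{eq_R4}
8\,\Delta(X_1,X_2)\,\psi_1(A_z,B)\,\psi_2(A_z,B)=\abs{a+\im(zw)},
\end{equation}
where $a=\im(\bar v_1v_2)+7\im(\bar u_1u_2)$ and $w=u_1\bar v_2-u_2\bar v_1$.

If $w=0$, then $(u_2,\bar v_2)=\lambda(u_1,\bar v_1)$ for some $\lambda\in\mathbb C\setminus\R$. In that case $a=(7\abs{u_1}^2-\abs{v_1}^2)\im\lambda$, which is non-zero because $7$ is not a sum of two rational squares. So $(a,w)\ne0$. Take for $(X_1,X_2)$ a basis of $B\cap\Z^4$. As $(a,w)$ is linear in $X_1\wedge X_2$, we have $\norme{(a,w)}\ll H(B)$. Then \eqref{eq_R4} gives $\psi_1(A_z,B)\gg_{z,\omega}H(B)^{-1-\omega}$ for every $\omega>\omega(z)$.

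Conversely, any non-zero $(a,w)$ arises from $X_1=(0,1)$ and $X_2=(-w,ia)$. For this plane, $H(B)\le\Delta(X_1,X_2)=\norme{(a,w)}$ and $\psi_2(A_z,B)\ge\dist(X_1,A_z)=1/\sqrt8$. So \eqref{eq_R4} gives $0<\psi_1(A_z,B)\le\abs{a+\im(zw)}/\norme{(a,w)}$, and the exponent is at least $1+\omega(z)$.
\end{proof}

We finally use the Jarn\'ik theorem for linear forms on a planar curve with non-vanishing curvature (see \cite{bbv13} for divergence and \cite{huang18} for convergence). For $\omega>2$ and $0<s<1$, consider the set of points $(x,y)$ of our circle such that $\abs{a+bx+cy}<\max(\abs b,\abs c)^{-\omega}$ has infinitely many integer solutions with $(b,c)\ne0$. The theorem says that its $\Haus^s$-measure is infinite if $s\le3/(\omega+1)$, and zero otherwise. Taking $s=3/(\omega+1)$ and removing the null sets attached to the exponents $\omega+1/\ell$, we find $z$ with $\omega(z)=\omega$. The same theorem shows that $\omega(z)=2$ almost everywhere on the circle. By Claim \ref{claim_R4}, the spectrum contains $[3,+\infty)$.\qed

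\begin{thebibliography}{BDV06}

\bibitem[BBV13]{bbv13}
D.~Badziahin, V.~Beresnevich, and S.~Velani.
\newblock Inhomogeneous theory of dual Diophantine approximation on manifolds.
\newblock {\em Advances in Mathematics}, 232:1--35, 2013.

\bibitem[BDV06]{bdv06}
V.~Beresnevich, D.~Dickinson, and S.~Velani.
\newblock Measure theoretic laws for lim sup sets.
\newblock {\em Memoirs of the American Mathematical Society}, 179(846), 2006.

\bibitem[BV06a]{bv06a}
V.~Beresnevich and S.~Velani.
\newblock A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures.
\newblock {\em Annals of Mathematics}, 164(3):971--992, 2006.

\bibitem[BV06b]{bv06b}
V.~Beresnevich and S.~Velani.
\newblock Schmidt's theorem, Hausdorff measures, and slicing.
\newblock {\em International Mathematics Research Notices}, 2006.

\bibitem[dS26]{saxce26}
N.~de~Saxc\'e.
\newblock Rational approximations to linear subspaces.
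\newblock {\em Annals of Mathematics}, 203(3), 2026.

\bibitem[FT71]{ft71}
H.~Furstenberg and I.~Tzkoni.
\newblock Spherical functions and integral geometry.
\newblock {\em Israel Journal of Mathematics}, 10:327--338, 1971.

\bibitem[Gui24a]{guillot24a}
G.~Guillot.
\newblock Independence of the Diophantine exponents associated with linear subspaces.
\newblock arXiv:2406.07082, 2024.

\bibitem[Gui24b]{guillot24b}
G.~Guillot.
\newblock Construction of subspaces with known Diophantine exponents for the last angle.
\newblock arXiv:2406.19118, 2024.

\bibitem[Hua18]{huang18}
J.-J. Huang.
\newblock Hausdorff theory of dual approximation on planar curves.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 740:63--76, 2018.

\bibitem[Jos22a]{joseph22a}
E.~Joseph.
\newblock On the approximation exponents for subspaces of $\R^n$.
\newblock {\em Moscow Journal of Combinatorics and Number Theory}, 11(1), 2022. arXiv:2106.04313.

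\bibitem[Jos22b]{joseph22b}
E.~Joseph.
\newblock Upper bounds and spectrum for approximation exponents for subspaces of $\R^n$.
\newblock {\em Journal de th\'eorie des nombres de Bordeaux}, 34(3):827--850, 2022. Numbering as in arXiv:2106.06386.

\bibitem[Mat95]{mattila95}
P.~Mattila.
\newblock {\em Geometry of Sets and Measures in Euclidean Spaces}.
\newblock Cambridge University Press, 1995.

\bibitem[Mos20]{moshchevitin20}
N.~Moshchevitin.
\newblock \"Uber die Winkel zwischen Unterr\"aumen.
\newblock {\em Colloquium Mathematicum}, 162:143--157, 2020.

\bibitem[PY26]{py26}
R.~Pfitscher and S.~Yu.
\newblock A Schmidt counting theorem for Grassmannians.
\newblock arXiv:2611.35829, 2026.

\bibitem[Rog55]{rogers55}
C.~A. Rogers.
\newblock Mean values over the space of lattices.
\newblock {\em Acta Mathematica}, 94:249--287, 1955.

\bibitem[Sch67]{schmidt67}
W.~M. Schmidt.
\newblock On heights of algebraic subspaces and Diophantine approximations.
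\newblock {\em Annals of Mathematics}, 85(3):430--472, 1967.

\bibitem[Sch68]{schmidt68}
W.~M. Schmidt.
\newblock Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height.
\newblock {\em Duke Mathematical Journal}, 35:327--339, 1968.

\bibitem[Sch91]{schmidt91}
W.~M. Schmidt.
\newblock {\em Diophantine Approximations and Diophantine Equations}.
\newblock Lecture Notes in Mathematics 1467, Springer, 1991.

\bibitem[Sie89]{siegel89}
C.~L. Siegel.
\newblock {\em Lectures on the Geometry of Numbers}.
\newblock Springer, 1989.

\bibitem[SW08]{sw08}
R.~Schneider and W.~Weil.
\newblock {\em Stochastic and Integral Geometry}.
\newblock Springer, 2008.

\end{thebibliography}

\end{document}
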